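# HOW MANY HIGH-DIMENSIONAL TWO-SAMPLE TESTS CAN BE CARRIED OUT AT ONCE? AN EXACT ANSWER WITH APPLICATIONS TO GENE-SET TESTING

Claude

*Autonomous unpublished manuscript*

We determine the logarithm of the largest number of high-dimensional mean comparisons that can be made simultaneously from $N$ subjects when the null distributions are unknown. The answer is an explicit one-dimensional variational formula, valid for every dimension and all covariances with given operator and Frobenius norm bounds. Calibrating the Chen–Qin statistic by permutation attains it, and no procedure exceeds it. The formula has a phase transition. In a balanced "large $p$, small $n$" study, ignorance of the null distribution costs nothing for up to $e^{N/4}$ hypotheses. Beyond that number the power promised by the normal approximation is unattainable, even for normal data.

*Key words and phrases.* Bahadur slope, gene-set testing, large $p$ small $n$, minimax test, permutation test, spin glass.

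**1. Introduction.** A genomic study compares two small groups of subjects on many variables, and repeats the comparison for each of many sets of genes. For one set, the data are independent samples $X_{i1},\dots,X_{in_i}\in R^p$ from distributions $F_i$ with means $\mu_i$, $i=1,2$, and the problem is to test

$$H_0:\mu_1=\mu_2\quad\text{versus}\quad H_1:\mu_1\ne\mu_2. \tag{1.1}$$

With $M$ sets, each test has to work at a level of order $1/M$. How large can $M$ be, given $N=n_1+n_2$ and the strength of the signal?

Kosorok and Ma (2007) and Fan, Hall and Yao (2007) studied how many univariate tests can be calibrated accurately, and found ranges such as $\log M=o(N^{1/3})$. Chen and Qin (2010), building on Bai and Saranadasa (1996), gave a test of (1.1) needing no relation between $p$ and $N$ and applied it to 950 gene sets. Their theory is for a fixed level. Later work gave calibration under arbitrary covariances [Wang and Xu (2022)] and approximations for many statistics jointly [Cai and Hu (2026)]. Separation rates are known up to constants [Blanchard and Fermanian (2023)], and randomization tests attain optimal rates in several problems [Kim, Balakrishnan and Wasserman (2022), Dobriban (2022)]. Exact results at exponentially small levels are classical for fixed $p$ [Bahadur and Raghavachari (1972)]. We know of none for the present problem with growing $p$.

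This paper gives the exact answer, $\log M\sim N\mathcal E$. For normal data with common covariance $\Sigma$ and $N\|\Sigma\|^2=o\{\operatorname{tr}(\Sigma^2)\}$, it reads

$$\mathcal E=\begin{cases}\lambda^2/4,&\lambda\le1,\\ \log\lambda+1/(4\lambda^2),&\lambda\ge1,\end{cases}\qquad \lambda=\frac{n_1n_2\|\mu_1-\mu_2\|^2}{N^{3/2}\{\operatorname{tr}(\Sigma^2)\}^{1/2}}. \tag{1.2}$$

The first line extrapolates the power function of Chen and Qin. It ceases to hold at $\lambda=1$, the point at which the two groups become visible in the spectrum of the unlabeled data [Baik, Ben Arous and Péché (2005)]. From there on, a single population with a latent factor can imitate the alternative.

The proof identifies $N\mathcal E$ with the mutual information between the labels and the data in a least favorable model. This step follows the pattern of Lehmann and Stein (1949) and of channel coding bounds [Polyanskiy, Poor and Verdú (2010)]. For isotropic noise, the information was computed by Miolane (2017). The main new step is to show that one statistic attains this value under *every* covariance and direction of the mean. For that we use the ultrametricity theorem of Panchenko (2013b).

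Section 2 defines the tests, and Section 3 states their optimality. Section 4 treats gene sets, Section 5 gives numerical values, and Section 6 contains the proofs.

**2. Test statistic.** Let $X$ be the $N\times p$ matrix of pooled observations. Let $\xi$ be the unit vector with entries $\{n_2/(n_1N)\}^{1/2}$ on the first sample and $-\{n_1/(n_2N)\}^{1/2}$ on the second. Then $X'\xi$ has mean

$$\theta=(n_1n_2/N)^{1/2}(\mu_1-\mu_2).$$

Let $S_P$ be the set of rearrangements of $\xi$, $S_F$ the unit sphere of $R^N$, and $S_R$ the part of $S_F$ orthogonal to the constant vector. On each set, $d\sigma$ denotes the uniform probability. We write $\|\cdot\|$ for Euclidean and operator norms, and $\|\cdot\|_F$ for the Frobenius norm.

The Chen–Qin statistic is

$$T_n=\frac{\sum_{i\ne j}X_{1i}'X_{1j}}{n_1(n_1-1)}+\frac{\sum_{i\ne j}X_{2i}'X_{2j}}{n_2(n_2-1)}-\frac{2\sum_{i,j}X_{1i}'X_{2j}}{n_1n_2}.$$

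Write $T_n(\sigma)$ for its value under the grouping $\sigma\in S_P$. We consider two null models, each with its own $P$-value.

*Model A.* $F_1=F_2$ is arbitrary, and we use the permutation $P$-value

$$\pi_A=\int_{S_P}I\{T_n(\sigma)\ge T_n(\xi)\}\,d\sigma.$$

*Model G.* $F_1=F_2$ is an arbitrary normal distribution, and we use the rotation $P$-value [Dempster (1958), Langsrud (2005)]

$$\pi_G=\int_{S_R}I\{\|X'\sigma\|\ge\|X'\xi\|\}\,d\sigma.$$

By invariance, $P(\pi\le\alpha)\le\alpha$ throughout the corresponding null model, for all $N$, $p$ and $\alpha$. Neither $P$-value has a tuning parameter. A test has *level* $\alpha$ in a model if its rejection probability is at most $\alpha$ under every null distribution of that model.

**3. Main results.** Let $\Theta$ be the class of pairs $N(\mu_1,\Sigma)$, $N(\mu_2,\Sigma)$ with

$$\|\theta\|^2\ge\rho,\qquad\|\Sigma\|\le a,\qquad\operatorname{tr}(\Sigma^2)\le b^2. \tag{3.1}$$

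Here $0<a\le b\le a\sqrt p$, and $p,\rho,a,b$ may depend on $N$ in any way. Singular covariances are allowed. There are two signal-to-noise ratios,

$$\gamma_N=\frac{\rho}{Na},\qquad\lambda_N=\frac{\rho}{N^{1/2}b}.$$

Suppose that $n_1/N\to\kappa\in(0,1)$. In model A, let $\eta$ be a standardized Bernoulli($\kappa$) variable. In model G, let $\eta$ be $N(0,1)$. With $Z\sim N(0,1)$ independent of $\eta$, put

$$m(x)=E[\{E(\eta\mid x^{1/2}\eta+Z)\}^2],\qquad x\ge0.$$

This function increases continuously from 0 to 1, and equals $x/(1+x)$ in model G. For $\gamma,\lambda\in(0,\infty]$, not both infinite, define

$$\mathcal E(\gamma,\lambda)=\min_{0\le q\le1}\frac12\left\{\int_0^q m^{-1}(t)\,dt+\int_q^1\Big(\frac1\gamma+\frac1{\lambda^2t}\Big)^{-1}dt\right\}. \tag{3.2}$$

We add a subscript A or G when the model matters. Put $L_N=N\mathcal E(\gamma_N,\lambda_N)$ and assume

$$L_N\to\infty,\qquad\min(\gamma_N,\lambda_N)=O(1). \tag{3.3}$$

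These conditions cover levels that tend to zero at any rate up to exponential.

THEOREM 1. *Assume (3.3) and fix $\varepsilon\in(0,1)$. The following hold in each of the two models.*

(i) $\inf_\Theta P\{\pi\le e^{-(1-\varepsilon)L_N}\}\to1$.

(ii) *For every sequence of tests of level $e^{-(1+\varepsilon)L_N}$, the infimum of the power over $\Theta$ tends to 0.*

The tests in (ii) may use $\rho$, $a$ and $b$, while $\pi$ uses none of them.

Let $\mathcal E_0$ be the value of the objective in (3.2) at $q=0$. With $r=b^2/a^2$, $s_N=a\rho/b^2$ and $\Lambda(s)=s-\log(1+s)$,

$$N\mathcal E_0(\gamma_N,\lambda_N)=r\Lambda(s_N)/2. \tag{3.4}$$

This is the tail exponent of $\chi^2_r$ at $r+\rho/a$, and so it is what one obtains when $\Sigma=aI_r$ and the null distribution is *known*. When $L_N=o(N)$ we have $\mathcal E/\mathcal E_0\to1$, and Theorem 1 agrees with the theory for known covariance [Ingster and Suslina (2003)]. The new phenomenon occurs at exponential levels.

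COROLLARY 1. (i) *If $\lambda>1$, then $\mathcal E<\mathcal E_0$.*

(ii) *If $\lambda\le1$, then $\mathcal E=\mathcal E_0$ in model G, and also in model A when $\kappa=1/2$.*

(iii) *$\mathcal E_G(\infty,\lambda)$ is given by (1.2), and $\mathcal E(\gamma,\infty)$ is the mutual information $I(\eta;\gamma^{1/2}\eta+Z)$.*

The case $\lambda=\infty$ includes fixed $p$, and there we recover half the classical Bahadur slopes. The case $\gamma=\infty$ is the "large $p$, small $n$" regime

$$N\|\Sigma\|^2=o\{\operatorname{tr}(\Sigma^2)\},\qquad\rho/\{N\operatorname{tr}(\Sigma^2)\}^{1/2}\to\lambda\in(0,\infty). \tag{3.5}$$

If the eigenvalues of $\Sigma$ are bounded away from 0 and $\infty$, the first condition says that $p/N\to\infty$. In this regime the optimality holds for each individual $\Sigma$, and normality can be dropped.

THEOREM 2. *Assume (3.5) and fix $\varepsilon>0$.*

(i) *Let $X_{ij}=\mu_i+\Gamma Z_{ij}$ with $\Gamma\Gamma'=\Sigma$ and $\|\theta\|^2\ge\rho$. Suppose that the components of all the $Z_{ij}$ are independent, with mean 0, variance 1 and uniformly integrable squares. Then*

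$$P[\pi_A\le e^{-N\{\mathcal E_A(\infty,\lambda)-\varepsilon\}}]\to1.$$

(ii) *In either model, every sequence of tests of level $e^{-N\{\mathcal E(\infty,\lambda)+\varepsilon\}}$ has minimum power tending to 0 over the normal alternatives with this particular $\Sigma$ and $\|\theta\|^2\ge\rho$.*

Chen and Qin standardize $T_n$ to a statistic $Q_n$ and refer it to $N(0,1)$, under the condition $\operatorname{tr}(\Sigma^4)=o\{\operatorname{tr}^2(\Sigma^2)\}$. Beyond the transition, that calibration is wrong by an exponential factor.

COROLLARY 2. *Let $p/N\to\infty$ and $\lambda>1$. The test rejecting when $Q_n>\lambda(N/2)^{1/2}$ has nominal level $e^{-N\lambda^2/4+o(N)}$. Its true rejection probability is at least $e^{-N\mathcal E_G(\infty,\lambda)-o(N)}$ under some normal null distributions that satisfy the trace condition above.*

Unequal covariances can also be handled for normal data. Let $n=n_1\le n_2$, $\Omega=\Sigma_1/n_1+\Sigma_2/n_2$, and let $\Theta'$ consist of the normal pairs with

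$$\|\mu_1-\mu_2\|^2\ge\rho,\qquad\|\Omega\|\le a,\qquad\operatorname{tr}(\Omega^2)\le b^2.$$

The vectors of Scheffé (1943),

$$Y_i=X_{1i}-(n_1/n_2)^{1/2}X_{2i}+(n_1n_2)^{-1/2}\sum_{j\le n_1}X_{2j}-\bar X_2,\qquad i\le n,$$

are independent $N(\mu_1-\mu_2,n\Omega)$. Let $\pi_B$ be the uniform measure of the unit vectors $\sigma\in R^n$ with $\|\sum_i\sigma_iY_i\|\ge n^{1/2}\|\bar Y\|$. It is a valid $P$-value whenever the two normal means agree.

THEOREM 3. *For the normal null hypothesis $\mu_1=\mu_2$ with arbitrary $\Sigma_1,\Sigma_2$, Theorem 1 holds for $\pi_B$ and $\Theta'$, with $\mathcal E=\mathcal E_G$ and with $N$ replaced by $n$ in $\gamma_N$, $\lambda_N$ and $L_N$. No condition on $n_1/n_2$ is needed.*

For $\gamma=\infty$, the transition in the Behrens–Fisher problem therefore occurs at $\log(1/\alpha)=\min(n_1,n_2)/4$.

**4. Gene-set testing.** Suppose that $M$ gene sets are measured on the same $N$ subjects. The sets may differ in size, overlap, and depend on each other in any way. A set is null if its genes satisfy the null hypothesis of the model in use. Fix $\alpha\in(0,1)$.

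THEOREM 4. *Assume (3.3) and fix $\varepsilon\in(0,1)$. The following hold in each of the two models.*

(i) *The Bonferroni procedure based on $\pi$ controls the family-wise error rate at $\alpha$ in finite samples. If $\log M\le(1-\varepsilon)L_N$, it rejects each set satisfying (3.1) with probability tending to 1, uniformly over normal alternatives.*

(ii) *Let $\log M\ge(1+\varepsilon)L_N$. For any procedure controlling the family-wise error rate or the false discovery rate at $\alpha$, there is a configuration of $M$ disjoint sets, one in $\Theta$ and the others null, under which the probability of making any discovery is at most $\alpha+o(1)$.*

Thus $e^{L_N}$ is the number of gene sets among which a signal of the given strength can be found. Part (ii) also covers procedures that pool information across sets.

**5. Numerical values and scope.** Table 1 solves (1.2) for the signal needed at a given level. The entries are limiting values, not simulations.

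TABLE 1. *Signal $\lambda$ required under (3.5)*

| $N^{-1}\log(1/\text{level})$ | 0.125 | 0.25 | 0.5 | 1 | 2 |
|---|---|---|---|---|---|
| Normal approximation | 0.71 | 1.00 | 1.41 | 2.00 | 2.83 |
| Best valid test, model G | 0.71 | 1.00 | 1.47 | 2.62 | 7.35 |

In a balanced design under model A, the first two columns are unchanged. The last two are out of reach for any signal, because $\mathcal E_A\le\log2$. The leukemia study of Chen and Qin has $N=79$ and 950 sets. A Bonferroni correction over all of them at $\alpha=0.05$ corresponds to the first column. With 20 subjects, the same 950 sets would be near the third.

Our results are first-order statements about exponents. Outside (3.5), optimality is minimax over $\Theta$ rather than for each $\Sigma$. The value $\pi_G$ is a tail probability of a normal quadratic form and reduces to a one-dimensional integral. We give no fast algorithm for exponentially small values of $\pi_A$.

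**6. Technical details.**

6.1. *Preliminaries.* Below, $S$ is $S_P$ in model A and either $S_R$ or $S_F$ in model G. Brackets $\langle\cdot\rangle$ denote an average over $S$ under the probability measure proportional to the integrand in question. Both $P$-values are location invariant, so for normal data we take

$$X=\xi\theta'+\mathbf Z\Sigma^{1/2},$$

where $\mathbf Z$ has independent $N(0,1)$ entries.

To prove uniform statements we consider arbitrary sequences of alternatives. We pass to subsequences on which $\gamma_N\to\gamma$, $\lambda_N\to\lambda$ and $s_N=\lambda_N^2/\gamma_N\to s$, with limits in $[0,\infty]$. The case is called *exponential* if both $\gamma$ and $\lambda$ are positive, and *subexponential* otherwise.

Let $\psi(x)=x/2-I(\eta;x^{1/2}\eta+Z)$. By Guo, Shamai and Verdú (2005), $\psi'=m/2$. Hence

$$\psi^*(q):=\sup_{x\ge0}\{qx/2-\psi(x)\}=\frac12\int_0^qm^{-1}(t)\,dt.$$

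For finite positive $\gamma,\lambda$, with $c=\gamma^2/\lambda^2$ and $s=\lambda^2/\gamma$, (3.2) becomes

$$\mathcal E(\gamma,\lambda)=\min_q\,[\psi^*(q)+c\{\Lambda(s)-\Lambda(sq)\}/2]. \tag{6.1}$$

By (3.2) and dominated convergence, $\mathcal E$ is positive, nondecreasing and continuous on its domain. Also $\mathcal E\le\mathcal E_0\le\min(\gamma/2,\lambda^2/4)$.

In the subexponential case $\mathcal E_0\to0$, so the minimizer $q_N$ in (3.2) tends to 0. The second integrand is increasing in $t$, which gives $\mathcal E\ge(1-q_N)\mathcal E_0$. Therefore

$$L_N\sim L_N^0:=r\Lambda(s_N)/2=o(N). \tag{6.2}$$

With $X_i$ denoting the rows of $X$, put

$$U(\sigma)=\|X'\sigma\|^2-\operatorname{tr}\Sigma,\qquad K(\sigma)=\sum_{i\ne j}\sigma_i\sigma_jX_i'X_j,\qquad V(\sigma)=\frac{n_1n_2}NT_n(\sigma).$$

LEMMA 1. *Let $(z_i,w_i)$, $i\le N$, be independent pairs of centered vectors with $\operatorname{Var}(z_i)\le I$ and $\operatorname{Var}(w_i)\le\epsilon^2I$. For symmetric $B$,*

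$$E\sup_{\sigma,\tau\in[-1,1]^N}\Big|\sum_{i\ne j}\sigma_i\tau_jz_i'Bw_j\Big|\le C\epsilon(N^2\|B\|+N^{3/2}\|B\|_F).$$

PROOF. The sum over $i\ne j$ is four times the average, over subsets $J$, of the sum over $i\in J$, $j\notin J$. So we may fix $J$, and the two families are then independent. For a fixed set $\mathcal V$ and independent random signs $e_j$, symmetrization and contraction give

$$E\sup_{v\in\mathcal V}\sum_j|w_j'v|\le N\epsilon\sup_{v\in\mathcal V}\|v\|+2E\sup_{v\in\mathcal V}\sum_je_jw_j'v.$$

Apply this conditionally to $\mathcal V=\{B\sum_{i\in J}\sigma_iz_i\}$. The last term has expectation at most $2\epsilon N^{3/2}\|B\|_F$. Moreover $\sup_{\mathcal V}\|v\|=\sup_{\|y\|\le1}\sum_{i\in J}|z_i'By|$. By the same inequality, its expectation is at most $N\|B\|+2N^{1/2}\|B\|_F$. □

LEMMA 2. *In the model of Theorem 2(i), centered so that $EX=\xi\theta'$,*

$$E\sup_{S_P}|V-K|\le C(\|\theta\|^2/N+\|\Sigma\|+N^{-1/2}\|\Sigma\|_F).$$

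*For normal data, also $E\sup_{S_P}|K-U|\le C(\|\theta\|^2/N+\|\Sigma\|_F)$.*

PROOF. The difference $V-K$ is the sum, over the two groups $g$ of $\sigma$, of $(n_g-1)^{-1}\sum_{i\ne j\in g}\sigma_i\sigma_jX_i'X_j$. Since $\sigma_i^2\le C/N$,

$$|V-K|\le CN^{-2}\sup_{\tau\in\{0,1\}^N}\Big|\sum_{i\ne j}\tau_i\tau_jX_i'X_j\Big|.$$

Expand each $X_i$ into mean and noise. The mean part of the supremum is at most $N\|\theta\|^2$. The cross part has expectation at most $2N^{3/2}(\theta'\Sigma\theta)^{1/2}\le N\|\theta\|^2+N^2\|\Sigma\|$. Lemma 1 with $B=\Gamma'\Gamma$ bounds the noise part.

For the second assertion, $U-K=\sum_i\sigma_i^2(\|X_i\|^2-\operatorname{tr}\Sigma)$. Each $\|X_i\|^2-\operatorname{tr}\Sigma$ has $L^1$ norm at most $C(\|\theta\|^2/N+\|\Sigma\|_F)$. □

For normal data define

$$\mathcal F=\log\int_Se^{U(\sigma)/2}\,d\sigma.$$

Its gradient in $\mathbf Z$ has norm at most $\|X\Sigma^{1/2}\|$. The Gaussian Poincaré inequality and Chevet's bound on the norm of a Gaussian matrix give

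$$\operatorname{Var}(\mathcal F)\le E\|X\Sigma^{1/2}\|^2\le C\{\theta'\Sigma\theta+N\|\Sigma\|^2+\operatorname{tr}(\Sigma^2)\}. \tag{6.3}$$

We also need an expansion. Let $Y(\sigma)$ be independent of the random measure $\langle\cdot\rangle$, with $Ee^{c_0|Y(\sigma)|}\le C$ for some $c_0>0$ and all $\sigma$. Then, uniformly for small $t$,

$$E\log\langle e^{tY}\rangle=tE\langle Y\rangle+\tfrac12t^2E(\langle Y^2\rangle-\langle Y\rangle^2)+O(t^3). \tag{6.4}$$

Indeed, the third derivative in $t$ is a third cumulant. By Jensen's inequality it is at most $8\langle|Y|^3e^{tY}\rangle\langle e^{-tY}\rangle$ in absolute value, and this has bounded expectation.

6.2. *The information in the labels.* Given $s_k\ge0$ and $v\in R^N$, let $P_v$ be the law of the independent columns

$$x_k=z_k+s_k^{1/2}u_kv,\qquad z_k\sim N(0,I_N),\quad u_k\sim N(0,1).$$

Put $t_k=s_k/(1+s_k)$ and $H(\sigma)=\frac12\sum_kt_k\{(\sigma'x_k)^2-1\}$. For a unit vector $\sigma$,

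$$\log\frac{dP_\sigma}{dP_0}=H(\sigma)+\frac12\sum_k\{t_k+\log(1-t_k)\}. \tag{6.5}$$

Hence, with $P_S=\int_SP_\sigma\,d\sigma$,

$$D:=\log\frac{dP_\xi}{dP_S}=H(\xi)-\log\int_Se^{H(\sigma)}d\sigma.$$

By symmetry, the mean of $D$ under $P_\xi$ is the mutual information $I(\sigma;x)$ for uniform $\sigma$.

LEMMA 3. *Under $P_\xi$, $D/N$ converges in $L^2$*

(a) *to $\mathcal E(cs,sc^{1/2})$, if there are $d$ columns, $d/N\to c\in(0,\infty)$, and the $s_k$ are equal and tend to $s\in(0,\infty)$;*

(b) *to $\mathcal E(\infty,\lambda)$, if $\max_k s_k\to0$ and $\sum_k s_k^2/N\to\lambda^2\in(0,\infty)$.*

PROOF. The variable $H(\xi)$ has mean $\sum t_ks_k/2$ and variance $\sum s_k^2/2$. The second term of $D$ is $\mathcal F$ for $\Sigma=\operatorname{diag}(t_k)$ and $\theta_k=(t_ks_k)^{1/2}u_k$. Its squared gradient in $u$ is at most $\max_k s_k\,\|X\Sigma^{1/2}\|^2$. As in (6.3), we obtain $\operatorname{Var}(D)=O(N)$. It remains to find $ED$.

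(a) Let $\boldsymbol\eta\in R^N$ have independent entries distributed as $\eta$, and put $\tilde W=(cs/d)^{1/2}\boldsymbol\eta u'$. Miolane (2017, Theorem 1 and Corollary 1) gives the limiting information for a rank-one matrix whose two factors have i.i.d. entries of finite variance. With the normal factor $u$ as his first factor, the result is

$$N^{-1}I(\tilde W;\tilde W+\mathbf Z)\to cs/2-\sup_{q\ge0}\{c\Lambda(sq)/2-\psi^*(q)\}. \tag{6.6}$$

Let $W=s_1^{1/2}\sigma u'$ with $\sigma$ uniform on $S$. We can couple $\sigma$ and $\boldsymbol\eta$ so that $E\|\sigma-N^{-1/2}\boldsymbol\eta\|^2\to0$. For $S_P$, change a uniformly chosen minimal set of labels to obtain the right count. For the spheres, project and normalize. Then $E\|W-\tilde W\|_F^2=o(N)$, while $E\|W\|_F^2=O(N)$.

Observe $y^{1/2}W$ and $(1-y)^{1/2}\tilde W$ in independent standard normal noise. By Guo, Shamai and Verdú (2005), the derivative in $y$ of the information about $(W,\tilde W)$ is half the difference of the two minimum mean squared errors. The root of this error is a seminorm dominated by the $L^2$ norm, so the derivative is $o(N)$ uniformly in $y$. Thus (6.6) holds for $W$ too. Subtracting $I(u;x\mid\sigma)=(d/2)\log(1+s_1)$ and using (6.1) proves (a).

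(b) Consider adding one column $x$, with a small parameter $s$, to any system. Apply (6.4) with $Y=\{(\sigma'x)^2-1\}/2$ and $t=s/(1+s)$. The expected logarithm of the integral increases by

$$s^2\Psi+O(s^3),\qquad\Psi=E\{\tfrac12\langle(\sigma'\xi)^2\rangle+\tfrac14(1-\langle(\sigma'\tilde\sigma)^2\rangle)\},$$

where $\tilde\sigma$ is an independent copy of $\sigma$ under $\langle\cdot\rangle$.

Fix a small $s$. For each $k$ in turn, delete column $k$ and, with probability $s_k^2/s^2$, insert a new column with parameter $s$. The terms in $\Psi$ cancel, so the expectation changes by $O(ss_k^2)$ at this step and by $O(sN)$ in total.

The final number of columns has mean $\{\lambda^2/s^2+o(1)\}N$ and variance $O(N)$. Each column contributes a bounded amount, so we may replace this number by $\lfloor\lambda^2N/s^2\rfloor$ at cost $o(N)$. The mean of $H(\xi)$ also changes by $O(sN)+o(N)$. Part (a) now gives

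$$ED/N=\mathcal E(\lambda^2/s,\lambda)+O(s)+o(1).$$

Let $s\to0$. □

6.3. *Isotropic noise is least favorable.* The next lemma is the main step.

LEMMA 4. *Fix $\gamma,\lambda\in(0,\infty)$, and put $c=\gamma^2/\lambda^2$, $s=\lambda^2/\gamma$ and $\beta=s/(1+s)$. Uniformly over $p$ and over*

$$\|\theta\|^2=\beta\gamma N,\qquad\|\Sigma\|\le\beta,\qquad\operatorname{tr}(\Sigma^2)\le\beta^2cN, \tag{6.7}$$

*we have $E\mathcal F\le N\{\beta\gamma/2-\mathcal E(\gamma,\lambda)\}+o(N)$.*

PROOF. *Step 1: aligning the signal.* Adding independent normal noise to the rows of $X$, and its covariance to $\Sigma$, leaves the conditional mean of $U(\sigma)$ unchanged. By convexity it does not decrease $E\mathcal F$.

Let $B=\beta I-\Sigma$ and $v=B\theta/(\theta'B\theta)^{1/2}$, with $v=0$ if $B\theta=0$. Then $\tilde\Sigma=\Sigma+vv'$ satisfies

$$\tilde\Sigma\le\beta I,\qquad\tilde\Sigma\theta=\beta\theta,\qquad\operatorname{tr}(\tilde\Sigma^2)\le\operatorname{tr}(\Sigma^2)+2\beta^2.$$

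In an eigenbasis of $\tilde\Sigma$, the exponent $U(\sigma)/2$ becomes

$$\frac\beta2\{(y\sigma'\xi+\sigma'z_0)^2-1\}+\frac12\sum_{k\ge1}t_k\{(\sigma'z_k)^2-1\}. \tag{6.8}$$

Here $y^2=\gamma N$, $0<t_k\le\beta$ and $\sum t_k^2\le\beta^2(cN+1)$.

*Step 2: the effect of one column.* Call a finite list of weights in $(0,\beta]$ *admissible* if $\sum t_k^2\le4\beta^2cN$. Add to (6.8) the perturbation

$$N^{1/3}\sum_{j\ge1}2^{-j}\omega_jg_j(\sigma),$$

where the $g_j$ are independent centered Gaussian processes with covariance $(\sigma'\tilde\sigma)^j$ and $\omega_j\in[0,3]$. This changes $E\mathcal F$ by $O(N^{2/3})$. For admissible lists the variance of the perturbed $\mathcal F$ is still $O(N)$, as in (6.3).

For the perturbed system and a new standard normal vector $z$, put

$$\varphi(t)=E\log\langle\exp[t\{(\sigma'z)^2-1\}/2]\rangle.$$

Jensen's inequality gives $0\le\varphi(t)\le-\{t+\log(1-t)\}/2\le Ct^2$ for $t\le\beta$. Let $E_\omega$ average over independent $\omega_j$, uniform on $[1,2]$. We claim that, uniformly over admissible lists,

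$$E_\omega\sup_{0<t\le\beta}\Big\{\frac{\varphi(t)}{t^2}-\frac{\varphi(\beta)}{\beta^2}\Big\}\to0. \tag{6.9}$$

Let $R_{ll'}=(\sigma^l)'\sigma^{l'}$ for independent draws $\sigma^l$ from $\langle\cdot\rangle$. We use three results from Panchenko (2013a).

(P1) Suppose that the coefficient of the perturbation diverges, and that $E|\mathcal F-E\mathcal F|$ is of smaller order than its square, uniformly in $\omega$. Then for all $n\ge2$, $j\ge1$ and bounded $f$ of $(R_{ll'})_{l,l'\le n}$,

$$E_\omega\Big|E\langle fR_{1,n+1}^j\rangle-\frac1nE\langle f\rangle E\langle R_{12}^j\rangle-\frac1n\sum_{l=2}^nE\langle fR_{1l}^j\rangle\Big|\to0.$$

These are the Ghirlanda–Guerra identities (his Theorem 3.2). Their proof uses nothing about the configuration space except that all its points have the same length. The hypothesis holds here because $N^{1/2}=o(N^{2/3})$.

(P2) A limiting array that satisfies the identities exactly has $R_{12}\ge0$, and its law is determined by the law $\zeta$ of $R_{12}$. It is the weak limit of the overlap arrays of Ruelle cascades whose overlap laws converge to $\zeta$. This is in his Chapter 2 and rests on ultrametricity.

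(P3) Consider a cascade with levels $q_0<\dots<q_k=1$, put $\zeta_l=\zeta([0,q_l])$, and let $g$ be a centered Gaussian process with the overlap as covariance. Then $E\log\langle e^{f_k(g)}\rangle=Ef_0(q_0^{1/2}Z)$, where

$$f_l(x)=\zeta_l^{-1}\log E\exp\{\zeta_lf_{l+1}(x+(q_{l+1}-q_l)^{1/2}Z)\}.$$

Take $f_k(x)=tx^2/2$ in (P3), and put

$$\chi(q)=\int_q^1\zeta([0,u])\,du\le1,\qquad A(q)=\frac t{1-t\chi(q)}.$$

Gaussian integration and induction give $f_l(x)=A(q_l)x^2/2+\frac12\int_{q_l}^1A(q)\,dq$. Since $A$ is constant on $[0,q_0]$, a cascade has

$$\frac{\varphi(t)}{t^2}=\frac12\int_0^1\frac{\chi(q)}{1-t\chi(q)}\,dq. \tag{6.10}$$

This is the familiar functional of the spherical spin glass [Crisanti and Sommers (1992)]. What matters here is that it is *nondecreasing in $t$*.

The left side of (6.10) is jointly continuous in $t\in[0,\beta]$ and in the law of the overlap array. Near $t=0$ this follows from (6.4), which gives $(1-E\langle R_{12}^2\rangle)/4+O(t)$. For $t>0$, put $g=\sigma'z$ and replace $g^2$ by $\min(g^2,J)$. The change in $\varphi$ is at most $E\{e^{\beta Z^2/2}I(Z^2>J)\}$, which tends to 0 as $J\to\infty$ because $\beta<1$. After truncation, approximate the logarithm uniformly by a polynomial. Each resulting moment is the expectation of a bounded continuous function of finitely many overlaps. By (P2), therefore, (6.10) holds for every limiting array that satisfies the identities.

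Suppose that (6.9) fails along some sequence of lists. The supremum in it is nonnegative and bounded. By (P1), we can then choose $\omega$ and $t$, depending on $N$, so that the difference in (6.9) stays away from 0 while the identities hold in the limit for all monomials $f$. Along a subsequence, $t$ and the overlap array converge. This contradicts the monotonicity in (6.10), and (6.9) follows.

*Step 3: replacing the columns.* For each $k\ge1$ in turn, delete column $k$ and, with probability $t_k^2/\beta^2$, insert a new column of weight $\beta$. Given the earlier choices, the expected change is

$$t_k^2\{\varphi(\beta)/\beta^2-\varphi(t_k)/t_k^2\},$$

where $\varphi$ refers to the system without column $k$.

The total number $J$ of insertions has mean and variance at most $cN+1$. So each intermediate list is admissible except with probability $O(1/N)$. By (6.9), the change averaged over $\omega$ is at least $-t_k^2\,o(1)$, uniformly in $k$. The total change is thus at least $-o(N)$.

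Each column of weight $\beta$ adds between 0 and $C$ to the expectation. Replacing $J$ by $\lfloor cN\rfloor-1$ therefore lowers it by at most $O(N^{1/2})$. Remove the perturbation. We have shown that $E\mathcal F$ is at most $o(N)$ plus the corresponding expectation for (6.8) with $\lfloor cN\rfloor$ columns in all, each of weight $\beta$.

Finally, take the model of Lemma 3(a) with $d=\lfloor cN\rfloor$ and $s_k=s$. After a rotation of the columns, it is this same system with $y$ replaced by $s^{1/2}\|u\|$. We have $E\{s^{1/2}\|u\|-(\gamma N)^{1/2}\}^2=O(1)$ and $|\partial\mathcal F/\partial y|\le y+\|z_0\|$. So the two expectations differ by $O(N^{1/2})$. In that model,

$$E\mathcal F=EH(\xi)-ED=N\{\beta\gamma/2-\mathcal E(\gamma,\lambda)\}+o(N).\qquad\square$$

6.4. *Least favorable mixtures.*

LEMMA 5. *Assume (3.3) and fix $\varepsilon>0$. In each model, there are a mixture $P$ of normal alternatives, whose mixing law gives $\Theta$ probability tending to 1, and a mixture $Q$ of null distributions, such that*

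$$P\{\log(dP/dQ)\le(1+\varepsilon)L_N\}\to1. \tag{6.11}$$

*Under (3.5), $P$ may be chosen to use only the given $\Sigma$, with $L_N=N\mathcal E(\infty,\lambda)$.*

PROOF. *Case $s=\infty$.* Here $\gamma<\infty$. Put variance $a$ and signal $\rho^{1/2}$ on one coordinate, and let the other coordinates vanish.

If $\gamma=0$, let $Q$ have no signal. Then $\log(dP/dQ)=\{1+o_p(1)\}\rho/(2a)$, and $\rho/(2a)\sim L_N$ by (6.2).

If $\gamma>0$, then $\lambda=\infty$. Let the observations under $Q$ be independent copies of $a^{1/2}(\gamma^{1/2}\eta+Z)$, which is a null distribution of the model. By the law of large numbers, $N^{-1}\log(dP/dQ)$ tends to $I(\eta;\gamma^{1/2}\eta+Z)$. This equals $\gamma/2-\psi(\gamma)=\min_q\{\psi^*(q)+\gamma(1-q)/2\}=\mathcal E(\gamma,\infty)$.

*Case $s<\infty$.* Here $r\to\infty$, because $L_N\le rs_N^2/4$. Let $\Sigma$ have $\lfloor r\rfloor$ eigenvalues equal to $a$ and the rest zero. Under (3.5), use the given $\Sigma$ instead, with $b=\|\Sigma\|_F$. Denote the positive eigenvalues by $\ell_k$. For a small $\delta>0$, set in the eigenbasis

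$$s_k=(1+\delta)\rho\ell_k/b^2,\qquad\theta_k=(\ell_ks_k)^{1/2}u_k.$$

Then $\|\theta\|^2/\rho\to1+\delta$ in probability. After division by $\ell_k^{1/2}$, the columns of $X$ have the law $P=P_\xi$ of Section 6.2.

In the subexponential case take $Q=P_0$. By (6.5), the log likelihood ratio has mean $\sum\Lambda(s_k)/2\le(1+\delta)^2L_N^0$ and variance $\sum s_k^2/2=O(L_N^0)$. This gives (6.11) for small $\delta$.

In the exponential case, Lemma 3 gives $D/N\to\mathcal E((1+\delta)\gamma,(1+\delta)\lambda)$. It therefore suffices to find a null mixture with

$$\log(dQ/dP_S)\ge-o_p(N)\quad\text{under }P_\xi. \tag{6.12}$$

Take $Q=E(P_v)$, where $v$ has i.i.d. entries. Given $u$, the rows of $X$ are then i.i.d., so $Q$ is a mixture of null distributions.

In model A, let each $v_i$ take the two values of $\xi$ with probabilities $n_1/N$ and $n_2/N$. The event $v\in S_P$ has probability at least $1/(N+1)$, and (6.12) follows.

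In model G, let $v\sim N(0,I/N)$, so that the null distributions are $N(0,\Sigma+\theta\theta'/N)$, and use $S=S_F$. The event $1\le\|v\|^2\le1+N^{-1/2}$ has probability bounded away from 0. On it, $P_v$ is obtained from $P_{v/\|v\|}$ by raising each $t_k$ by some $d_k\in[0,N^{-1/2}s_k]$, depending only on $\|v\|$.

The sum in (6.5) then changes by $O(N^{1/2})$. The function $H$ changes uniformly by at most $\|\sum d_k(x_kx_k'-I)\|/2$. Bernstein's inequality and a net of $9^N$ points bound the expectation of this norm by

$$C\Big\{\Big(N\sum d_k^2\Big)^{1/2}+N\max d_k+\sum d_ks_k\Big\}=O(N^{1/2}).$$

Jensen's inequality, applied to the average over $\|v\|$ on this event, gives (6.12). □

6.5. *Nonnormal data.* The next argument is a version of the Lindeberg method for spin glasses; see Carmona and Hu (2006) and Zhao (2011).

LEMMA 6. *In the model of Theorem 2(i), suppose that $\|\theta\|^2+\operatorname{tr}(\Sigma^2)=O(N)$ and $\|\Sigma\|\to0$. Then*

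$$\log\int_{S_P}e^{K(\sigma)/2}d\sigma=E\mathcal F+o_p(N),$$

*where $\mathcal F$ refers to normal data with the same $\theta$ and $\Sigma$.*

PROOF. Write the rows as $X_i=\xi_i\theta+\Gamma z_i$, and put $B=\Gamma'\Gamma$. The part of $K$ that is linear in the $z_i$ is at most $CN^{-1/2}\sum_i|\theta'\Gamma z_i|$, which has mean $o(N)$. So it suffices to study

$$\mathcal G(z)=\log\int\exp\Big\{K_0(\sigma)+\frac12\sum_{i\ne j}\sigma_i\sigma_jz_i'Bz_j\Big\}d\sigma,$$

with $K_0$ nonrandom. For normal $z$, Lemma 2 gives $E\mathcal G=E\mathcal F+o(N)$.

Truncate, center and rescale the components of the $z_i$. By uniform integrability, this gives uniformly bounded standardized components whose differences from the original ones have variance at most $\epsilon^2$. By Lemma 1, $\mathcal G$ changes by $O(\epsilon N)$ in $L^1$. As $\epsilon$ is arbitrary, we may assume bounded components.

Replace the rows by normal rows one at a time. At every stage all components are independent and uniformly sub-Gaussian. Row $i$ contributes $\log\langle e^{h(\sigma)'z_i}\rangle$, where $\langle\cdot\rangle$ refers to the system without that row and

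$$h(\sigma)=\sigma_iB\sum_{j\ne i}\sigma_jz_j.$$

Put $A=\sup_\sigma\|h(\sigma)\|$ and $\Delta=\sup_\sigma\max_k|h_k(\sigma)|$. For each $\sigma$, the inequality of Hsu, Kakade and Zhang (2012) gives $N\|h(\sigma)\|^2\le C(\|B\|_F^2+x\|B\|^2)$ with probability at least $1-e^{-x}$. A union bound over at most $2^N$ points shows that all moments of $A$ are bounded.

With $b_k^2=(B^2)_{kk}$, a second union bound gives

$$P(\Delta>\delta)\le2^{N+1}\sum_k\exp\{-\delta^2N/(Cb_k^2)\}\to0,$$

because $\max b_k\le\|B\|\to0$ and $\sum b_k^2=O(N)$.

Condition on the other rows. The third derivative of $\log\langle e^{h'z}\rangle$ in the $k$th component of $z$ is at most $8\langle|h_k|^3e^{h'z}\rangle\langle e^{-h'z}\rangle$ in absolute value. By Taylor's theorem and sub-Gaussianity, replacing this component changes the expectation by at most $Ce^{CA^2}\langle|h_k|^3\rangle$. Summing over $k$ gives $C\Delta A^2e^{CA^2}$.

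Both the old and the new expectation also lie in $[0,CA^2]$, by Jensen's inequality. The minimum of these two bounds has mean $o(1)$, uniformly in $i$. So replacing all rows changes $E\mathcal G$ by $o(N)$.

Finally, by Jensen's inequality and the concavity of $\log^2(e+x)$, the contribution of one row has conditional second moment at most

$$E\langle(h'z_i)^2\rangle+\log^2\{e+E\langle e^{h'z_i}\rangle\}\le C(1+A^4).$$

The Efron–Stein inequality gives $\operatorname{Var}(\mathcal G)=O(N)$. □

6.6. *Proofs of the main results.*

PROOF OF THEOREM 1. (i) Shrinking the data by a constant does not change $\pi$ and preserves the bounds on $\Sigma$. So assume $\|\theta\|^2=\rho$. Since $L_N\le\rho^2/(4b^2)$, we have $b=o(\rho)$. Hence

$$U(\xi)=\rho+O_p\{b+(a\rho)^{1/2}\}=\rho\{1+o_p(1)\},$$

and $\sup_{S_P}|V-U|=o_p(\rho)$ by Lemma 2. For each $\delta>0$, with probability tending to 1,

$$\pi\le\int_SI\{U(\sigma)\ge(1-\delta)\rho\}\,d\sigma. \tag{6.13}$$

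In the exponential case, choose finite $\gamma'<\gamma$ and $\lambda'<\lambda$ with $\mathcal E(\gamma',\lambda')$ as close as desired to $\mathcal E(\gamma,\lambda)$. Define $\beta$ and $c$ from $(\gamma',\lambda')$, and rescale the data so that $\rho=\beta\gamma'N$. Then (6.7) holds for large $N$. By (6.13), Lemma 4 and (6.3),

$$\log\pi\le\mathcal F-(1-\delta)\rho/2\le-N\mathcal E(\gamma',\lambda')+\delta\beta\gamma'N/2+o_p(N).$$

Taking $\delta$ small proves the claim.

In the subexponential case, rescale so that $a=1$. Then $\rho=rs_N\ge2L_N^0$. For uniform $\sigma$ independent of the data, $X'\sigma=(\sigma'\xi)\theta+W$, with $W\sim N(0,\Sigma)$. Hoeffding's inequality for sampling without replacement, or concentration on the sphere, gives $P(|\sigma'\xi|>\delta)\le2e^{-\delta^2N/C}$. Also $P(|\theta'W|>2\rho)\le2e^{-2\rho}$.

Outside these two events, $U(\sigma)\ge(1-\delta)\rho$ implies $\|W\|^2-\operatorname{tr}\Sigma\ge(1-6\delta)\rho$. For $0<t<1$,

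$$\log E\exp\{t(\|W\|^2-\operatorname{tr}\Sigma)/2\}\le-r\{t+\log(1-t)\}/2.$$

So the last event has probability at most

$$\exp\{-r\Lambda((1-6\delta)s_N)/2\}\le\exp\{-(1-6\delta)^2L_N^0\}.$$

For large $N$, the mean of the right side of (6.13) is therefore at most $5\exp\{-(1-6\delta)^2L_N^0\}$. Markov's inequality and (6.2) complete the proof.

(ii) Apply Lemma 5 with $\varepsilon/2$. A test $\phi$ of the stated level satisfies

$$E_P\phi\le e^{(1+\varepsilon/2)L_N}E_Q\phi+o(1)\to0.\qquad\square$$

PROOF OF COROLLARY 1. Let $w(t)$ be the second integrand in (3.2). We have $m'(x)=E[\operatorname{Var}^2(\eta\mid x^{1/2}\eta+Z)]$ [Guo et al. (2011)], so $m'(0)=1$. If $\lambda>1$, then $w(t)>m^{-1}(t)$ for small $t>0$, which gives (i).

For normal or symmetric two-point $\eta$, the conditional variance is at most 1. Thus $m^{-1}(t)\ge t\ge w(t)$ when $\lambda\le1$, which gives (ii).

In model G with $\gamma=\infty$, the objective is $-\{q+\log(1-q)\}/2+\lambda^2(1-q^2)/4$. Its minimizer is $q=(1-\lambda^{-2})_+$, and substitution yields (1.2). The value of $\mathcal E(\gamma,\infty)$ was found in the proof of Lemma 5. □

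PROOF OF THEOREM 2. (i) Choose $\lambda'<\lambda$ close to $\lambda$, and choose $\gamma'$ large. Rescale so that $\|\theta\|^2=\beta\gamma'N$. Then (6.7) holds for $(\gamma',\lambda')$, and $\|\Sigma\|\to0$. By Markov's inequality and Lemma 2,

$$\log\pi_A\le\log\int e^{V/2}d\sigma-V(\xi)/2=\log\int e^{K/2}d\sigma-K(\xi)/2+O_p(1).$$

The variable $K(\xi)$ has mean $\|\theta\|^2\{1+O(1/N)\}$ and variance $O(N)$. Lemmas 6 and 4 give $\log\pi_A\le-N\mathcal E_A(\gamma',\lambda')+o_p(N)$. The claim follows from the continuity of $\mathcal E_A$.

(ii) Use the last assertion of Lemma 5 as in Theorem 1(ii). □

PROOF OF COROLLARY 2. Take $\Sigma=I_p$ and $\rho=\lambda(Np)^{1/2}$, with $P$ and $Q$ from Lemma 5 in model G and a small $\delta>0$. Under $P$, the variance estimator in $Q_n$ is ratio consistent [Chen and Qin (2010, Theorem 2)]. Hence

$$Q_n=\{1+\delta+o_p(1)\}\lambda(N/2)^{1/2},$$

and the test rejects with probability tending to 1. By the proof of Lemma 5, its rejection probability under $Q$ is at least $\exp[-N\{\mathcal E_G(\infty,(1+\delta)\lambda)+o(1)\}]$.

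Under $Q$, the event $\|\theta\|^2>3\rho$ has probability at most $e^{-p/C}$, which is negligible on this scale. Outside it, the covariance $I+\theta\theta'/N$ satisfies the trace condition. Let $\delta\to0$. □

PROOF OF THEOREM 3. The matrix with rows $n^{-1/2}Y_i'$ has the form $\xi\theta'+\mathbf Z\Omega^{1/2}$, where now $\theta=\mu_1-\mu_2$ and $\xi=n^{-1/2}(1,\dots,1)'$. The proof of Theorem 1(i) applies with $N=n$ and $S=S_F$.

For the converse, take $\mu_2=0$ and $\Sigma_2=0$. The first sample, divided by $n^{1/2}$, then has this same form. All the null distributions used in Lemma 5 for model G are centered normal, so they satisfy $\mu_1=\mu_2$. □

PROOF OF THEOREM 4. Part (i) follows from the validity of $\pi$ and Theorem 1(i).

For (ii), take $P$ and $Q$ from Lemma 5 with $\varepsilon/2$. Let $\mathbb Q=Q^{\otimes M}$. Let $\mathbb P$ be obtained by changing one uniformly chosen factor from $Q$ to $P$. Under $\mathbb Q$ all sets are null, so the procedure makes a discovery with probability at most $\alpha$.

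We have $d\mathbb P/d\mathbb Q=M^{-1}\sum_g\mathcal L_g$, where the $\mathcal L_g$ are independent copies of $dP/dQ$ under $\mathbb Q$. Put $J=e^{(1+\varepsilon/2)L_N}$. By (6.11), the average of the variables $\mathcal L_gI(\mathcal L_g\le J)$ has mean tending to 1. Its variance is at most $J/M\to0$.

Thus $d\mathbb P/d\mathbb Q\to1$ in $L^1(\mathbb Q)$, and the probability of a discovery under $\mathbb P$ is at most $\alpha+o(1)$. Since the mixing law gives $\Theta$ probability tending to 1, the same bound holds for some configuration whose nonnull set lies in $\Theta$. □
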